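# Metabelian coverings of $n$-gonal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the roots of the Alexander module of an $n$-gonal curve, in all positive characteristics, have multiplicative order bounded in terms of $n$ alone, unless the curve is a fiberwise polynomial pull-back of an isotrivial curve. Neither the degree nor the singularities are restricted. As a consequence, Degtyarev's finiteness theorem for the exceptional roots of trigonal curves extends to every gonality.

## 1. Introduction

### 1.1. Motivation

In [5], Degtyarev speculated that the fundamental group of a trigonal curve obeys bounds that do not depend on the curve, and supported this by classifying the dihedral quotients. In [6], [7], he treated all roots of the Alexander module over finite fields and showed that those of large order form a finite list; see also [19].

These proofs use the fact that the monodromy group projects to a genus zero subgroup of $PSL(2,\mathbb Z)$. For $n\ge4$, an $n$-gonal curve is only a rational curve in a moduli space of dimension $n-2$, and no comparable description of its monodromy is available.

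Roots of a *fixed* order $N$ are related to torsion points of the Jacobian of $w^N=f(x,y)$ over $\mathbb C(x)$. They are therefore accessible through the geometric torsion conjecture, recently proved by Looper and Yap [15] and again by Gao and Gu [9]. However, the dimension of this Jacobian grows with $N$, and those theorems do not bound $N$. The purpose of this paper is to bound it.

### 1.2. Principal results

An *$n$-gonal curve* is a reduced curve $C$ in a Hirzebruch surface that has degree $n$ over the base and contains neither a fiber nor the exceptional section. It may meet that section. After the section and a generic fiber are removed, $C$ is given by $f(x,y)=0$ with $\deg_yf=n$.

Put $U=\mathbb C^2\smallsetminus\{f=0\}$. The *Alexander module* $A_C$ is the first homology of the infinite cyclic covering defined by $f\colon U\to\mathbb C^*$. It is a module over $\Lambda=\mathbb Z[t^{\pm1}]$, and the order of $A_C\otimes\mathbb Q$ is the Alexander polynomial $\Delta_C$.

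An element $\xi\in\bar{\mathbb F}_p^*$ is a *root* of $A_C$ if the specialization of $A_C$ at $t=\xi$ is nonzero. For $\xi\ne1$, this means that $\pi_1(U)$ maps onto $\mathbb F_p(\xi)\rtimes\langle\xi\rangle$, with every meridian projecting to $\xi$. The dihedral case is $\xi=-1$.

**Definition 1.1.** The curve $C$, or the polynomial $f$, is *degenerate* if $f=c\cdot g(h(y))$, where $g$ is a polynomial of degree at least $2$ with complex coefficients, while $c$ and the coefficients of the polynomial $h$ are algebraic functions of $x$.

For $n$ prime, degenerate means isotrivial.

**Theorem 1.2.** *For each $n$ there is a number $b(n)$ such that every root, in every characteristic $p>0$, of the Alexander module of a nondegenerate $n$-gonal curve has multiplicative order at most $b(n)$.*

The hypothesis cannot be dropped: the curves $h(x,y)^k=x^N$, $k\ge2$, have roots of unbounded order.

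**Theorem 1.3.** *For each $n$ there is a finite set $\mathcal E_n$ of pairs $(p,\xi)$ with the following property. Let $\xi\in\bar{\mathbb F}_p$ be a root of $A_C$ of order $N\nmid n$, where $C$ is a nondegenerate $n$-gonal curve. Then either $(p,\xi)\in\mathcal E_n$ or the cyclotomic polynomial $\Phi_N$ divides $\Delta_C$.*

Thus, up to finitely many exceptions, a finite quotient of this kind forces an infinite metabelian quotient of the same kind. This is the behavior anticipated in [5].

**Corollary 1.4.** *Let $D\subset\mathbb P^2$ be an irreducible curve with a point of multiplicity $\deg D-n$, and assume that its transform under the blow-up of this point is nondegenerate. If $\pi_1(\mathbb P^2\smallsetminus D)$ maps onto $\mathbb F_q\rtimes\mathbb Z_N$, where $\mathbb Z_N\subset\mathbb F_q^*$, then $N\le b(n)$.*

**Corollary 1.5.** *Let $f$ be nondegenerate, and let $P_N$ be the identity component of $\operatorname{Ker}\Phi_N(t)$ in the Jacobian of $w^N=f$ over $\mathbb C(x)$. If $N>b(n)$, then $P_N(\mathbb C(x))$ has no nonzero torsion of order prime to $N$.*

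These statements are proved in Subsections 5.2 and 5.3. Only Theorem 1.3 uses [15]. The bound $b(n)$ is not effective, and we make no claim about multiplicities of roots or about nonsolvable quotients.

### 1.3. Contents of the paper

A root gives an invariant line in a specialization of the Burau representation. By Galois conjugation, a sequence of roots of growing order can be made to behave like a transcendental number.

In Section 2, we study the Burau representation for transcendental $t$, by means of norms built from the critical values of $f$. These norms are explicit instances of the pluriharmonic maps to buildings of Gromov and Schoen [10].

Section 3 contains the main new tool, Theorem 3.2. It implies that a Zariski generic sequence of curves carrying invariant lines has few punctures with nontrivial monodromy, even if the curves accumulate on special subvarieties. The use of large finite coverings there is inspired by Nori [16] and Kollár [14]. Playing such punctures against an $abc$-type inequality is the strategy of [12] and [15].

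Section 4 supplies the $abc$-type statement that we need, by the method of Corvaja and Zannier [4]; compare [11]. The principal results are deduced in Section 5.

## 2. The Burau local system

Throughout, $\Bbbk$ is a prime field and $K$ is a finite extension of $\Bbbk(t)$, enlarged whenever necessary. A *boundary place* is an absolute value $v$ on $K$ that is trivial on $\Bbbk$ and has $|t|\ne1$.

### 2.1. Definitions

Let $\mathcal P$ be the space of complex polynomials of degree $n$ with simple roots. For $f\in\mathcal P$, let $\tilde F$ be the infinite cyclic covering of $F=\mathbb C\smallsetminus f^{-1}(0)$. The $\Lambda$-module $H_1(\tilde F)$ is free of rank $n-1$, and the dual modules form a local system $\mathcal B$ on $\mathcal P$. Up to powers of $t$, its monodromy is the dual of the reduced Burau representation. We choose the generator $t$ so that the loop $e^{i\varphi}f$ acts by $t$.

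For $\xi\ne1$, the specialization $\mathcal B_\xi$ has fibers $H^1(F;\mathcal L_\xi)$, where $\mathcal L_\xi$ is the corresponding rank one local system pulled back by $f$. For a curve $B\to\mathcal P$ with total space $\mathcal X=\{f\ne0\}\subset B\times\mathbb C$, the Leray sequence gives
$$H^1(\mathcal X;\mathcal L_\xi)=H^0(B;\mathcal B_\xi).\tag{2.1}$$

**Definition 2.1.** A *Burau system* on a smooth irreducible variety $M$ is a local subsystem $V$ of the pull-back of $\mathcal B^{\otimes m}\otimes K$ under a morphism $M\to\mathcal P$. A *critical monomial* is a product of $m$ critical values of $f$.

We always shrink $M$ so that the number of distinct critical points is constant. The critical monomials are then unramified, nowhere vanishing algebraic functions on $M$.

### 2.2. Norms

**Lemma 2.2.** *Let $V$ be a Burau system, $v$ a boundary place, and $\lambda=\log|t|/2\pi$. The fibers of $V\otimes K_v$ carry norms such that, near each point, there are a flat basis $\{e_j\}$ and critical monomials $c_j$ with*
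$$\log\Big\|\sum w_je_j\Big\|=\max_j\,(\log|w_j|+\lambda\arg c_j).\tag{2.2}$$
*The multiset of germs $d\log c_j$ does not depend on the basis.*

*Proof.* Start with $H_1(\tilde F;\Bbbk)$. Choose the sign in $\theta=\pm\arg f$ so that the deck translation of absolute value less than $1$ lowers $\theta$. The completion of this module is $\varprojlim_aH_1(\tilde F,\{\theta\le a\})$. Define $\log\|w\|$ as $|\lambda|$ times the infimum of the numbers $b$ such that $w$ is supported in $\{\theta\le b\}$.

Passing a critical point of multiplicity $\mu$ attaches $\mu$ one-cells to the sublevel set, and no other cells occur. From such a point, draw a path descending to $\theta=-\infty$ in each of the $\mu+1$ valleys, staying over a compact part of $F$. The differences of these paths give a basis adapted to the filtration, and they persist under small deformations of $f$. Extending scalars and taking duals and tensor products, we obtain (2.2) for $\mathcal B^{\otimes m}$. The loop $e^{i\varphi}f$ determines the sign.

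Let $V$ be a subsystem of rank $r$, and let $\psi$ be the logarithm of the norm of a local flat generator of $\bigwedge^rV$. Locally, $\psi$ is the maximum of pluriharmonic functions $\psi_J$, one for each nonzero Plücker coordinate. It is defined globally up to constants.

On an algebraic curve in $M$, the flux of $\psi$ through a small circle about a puncture tends to zero, because $\rho\,\partial_\rho\arg c\to0$ for any algebraic function $c$, where $\rho$ is the radius. By Stokes' theorem, the subharmonic function $\psi$ is harmonic on each such curve. Hence, if $\psi=\psi_J$ at a point, then $\psi=\psi_J$ nearby.

Take the basis $e_j+\sum_{l\notin J}w_{jl}e_l$, $j\in J$, of $V$. The inequalities $\psi_{J\cup l\smallsetminus j}\le\psi_J$ say that $\|w_{jl}e_l\|\le\|e_j\|$. Thus this basis satisfies (2.2). So does the basis $e_l$, $l\notin J$, of the quotient by $V$.

Finally, the numbers $\lambda\arg c_j$ modulo the discrete group $\log|K_v^*|$ are invariants of the norm. This gives the last assertion. ∎

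An *arc* in $M$ is a punctured germ of an algebraic curve mapped to $M$.

**Lemma 2.3.** *Let $\tau$ be the monodromy of $V$ along an arc, and let $a_j$ be the residues of the forms $d\log c_j$ of Lemma 2.2. Then some positive power $\tau^k$ is diagonalizable with eigenvalues $t^{ka_j}$.*

*Proof.* For $\mathcal B$, change the base so that the roots of $f$ are Laurent series in the parameter $x$, and cut $F$ along circles surrounding the clusters of roots. The circles have no twisted cohomology, so $\mathcal B\otimes K$ is the direct sum of the contributions of the pieces. On a piece with $s$ holes, after rescaling $y$, one has $f=x^a(f_0+o(1))$, where $f_0$ has $s$ distinct roots. This piece contains $s-1$ critical points, with values of order $a$. It contributes a summand of rank $s-1$ on which $\tau=t^a$. The statement follows for $\mathcal B^{\otimes m}$.

For a subsystem, apply (2.2) to its exterior powers along small circles. It shows that the vector of logarithms of absolute values of the eigenvalues is majorized by $(a_j\log|t|)_j$. Hence its sum of squares is at most that of the latter vector, with equality only if the two agree up to order. The same holds for the quotient. Equality holds for $\mathcal B^{\otimes m}$, so it holds for both. ∎

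Let $\mathcal U$ be the set of ratios $c/c'$ of critical monomials whose logarithmic differentials occur in Lemma 2.2 for one and the same boundary place. It is a finite set of algebraic functions, closed under analytic continuation. By Lemma 2.3, $\tau$ has finite order in $PGL(V)$ if and only if all $u\in\mathcal U$ have finite nonzero limits along the arc.

**Lemma 2.4.**

1. *A product of integral powers of monodromy eigenvalues that has absolute value $1$ at all boundary places is a root of unity.*
2. *If all $u\in\mathcal U$ are constant on a connected subvariety, its projective monodromy group is finite.*
3. *If the monodromy along an arc with parameter $x$ is scalar, the functions $d\log u/dx$, $u\in\mathcal U$, are bounded.*

*Proof.* (1) The product is a unit in the integral closure of the image of $\Lambda$. So it has no zeros or poles and is algebraic over $\Bbbk$. This suffices in characteristic $p$. In characteristic zero it is an algebraic integer, as one sees by putting $t=1$ in its monic equation. The Burau representation is unitary for $t$ on the unit circle near $1$, see [18]. Choosing such a $t$ transcendental, we see that all conjugates of the product have modulus $1$. Kronecker's theorem applies.

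(2) The monodromy preserves each norm up to a factor, so ratios of eigenvalues are roots of unity by (1). Unipotent parts have finite order in characteristic $p$, and are trivial in characteristic zero by unitarity. A finitely generated linear torsion group is finite.

(3) Put
$$\delta(x,x')=\log\sup_w\frac{\|w\|_x}{\|w\|_{x'}}+\log\sup_w\frac{\|w\|_{x'}}{\|w\|_x},$$
comparing the fibers along any path in the punctured disk. This function is bounded near the puncture, since the functions $u$ have finite nonzero limits. For small $\eta$, the function $\delta(x,x+\eta)$ is locally a maximum of harmonic functions away from $x=0,-\eta$. Hence it extends subharmonically. It is $O(|\eta|)$ on a fixed circle, and therefore also inside. Let $\eta\to0$ and use (2.2). ∎

### 2.3. Flat lines

The last step of the next proof follows Beauville [1].

**Lemma 2.5.** *If the pull-back of $\mathcal B\otimes K$ to a curve $B\to\mathcal P$ has a flat line, then $f$ has the form of Definition 1.1 over the algebraic closure of $\mathbb C(B)$.*

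*Proof.* Let $c$ be a critical value attached to the line by Lemma 2.2. Pass to a finite covering of $B$ and replace $f$ with $f/c$. By Lemma 2.3, all local monodromies of the line now have finite order. So, at each boundary place, the attached critical value has no zeros or poles and is constant. By Lemma 2.4(1), the line has finite monodromy. After another base change, (2.1) gives $H^1(\mathcal X;\mathcal L_t)\ne0$.

Write $f=g\circ h$, where $h\colon\mathcal X\to\Sigma$ has connected generic fiber and $g\colon\Sigma\to\mathbb C^*$ is a finite map of smooth curves. Give $\Sigma$ the orbifold structure defined by the multiple fibers. The kernel of $\pi_1(\mathcal X)\twoheadrightarrow\pi_1^{\rm orb}(\Sigma)$ is the image of the group of the generic fiber, so it is finitely generated. Conjugation acts on its homology with eigenvalues algebraic over $\Bbbk$, whereas $t$ is transcendental. Hence $H^1(\pi_1^{\rm orb}(\Sigma);\mathcal L_t)\ne0$, and so $\pi_1^{\rm orb}(\Sigma)\ne\mathbb Z$.

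Since $f$ is a polynomial in $y$, the curve $\Sigma$ is rational, and $g$ and $h$ are polynomials in a suitable coordinate. If $\deg g\ge2$, we are done. Otherwise $\Sigma=\mathbb C^*$ and $f$ has a multiple fiber. Then $f=h_1^k+a$ with $k\ge2$ and $a\in\mathbb C$. ∎

## 3. Generic curves with invariant lines

This section uses neither the Burau representation nor any assumption on the genus of the curves.

### 3.1. The statement

Fix a nonprincipal ultrafilter on the indices $i$. Limits, $o(\cdot)$, and "almost all" refer to it. A sequence of curves mapped to an irreducible variety is *generic* if no proper closed subvariety contains almost all of the images. Let $\Omega_i$ be algebraically closed fields, and fix an embedding of $\bar K$ in their ultraproduct $\Omega$.

Let $V$ be a projective local system on a smooth variety $M$, with monodromy group $\Gamma\subset PGL_r(K)$. Choose a finitely generated ring $R$ with fraction field $K$ such that the elements of $\Gamma$ lift to $GL_r(R)$. For almost all $i$ we have a homomorphism $R\to\Omega_i$, hence a reduction $V_i$.

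A line in $\Omega_i^r$ *lies in* a subspace $Y\subset K^r$ if it is annihilated by all $R$-linear forms vanishing on $Y$. This relation is $\Gamma$-equivariant. For fixed $Y,Y'$ and almost all $i$, a line lying in both lies in $Y\cap Y'$.

Let $\bar M=M\cup D$ be a smooth projective compactification, with $D$ a simple normal crossing divisor. For $z\in\bar M$, let $T_z$ be the group generated by the monodromies $\tau_j$ about the components of $D$ through $z$.

**Definition 3.1.** The compactification is *adapted* if each $T_z$ is diagonalizable and every product $\prod\tau_j^{a_j}$ with all $a_j>0$ has the same eigenspaces as $T_z$. A sequence of lines $\ell_i\subset V_i$ is *minimal* if, for each proper subspace with finite $\Gamma$-orbit, almost all $\ell_i$ lie in none of its translates.

Let $\mathbb E$ be the space of pairs $(z,Y)$, where $z\in\bar M$ and $Y$ is a germ at $z$ of a nonzero flat subspace of $V$, that is, a $T_z$-invariant subspace. With the sheaf topology, $\mathbb E$ is a complex manifold locally biholomorphic to $\bar M$. It is a covering over each stratum of $(\bar M,D)$.

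**Theorem 3.2.** *Let $\bar M$ be adapted, and let $\varphi_i\colon C_i\to\bar M$ be a generic sequence of smooth projective curves, of degrees $d_i>0$ with respect to a very ample bundle $L$. Let $\ell_i$ be a minimal sequence of flat lines in $\varphi_i^*V_i$. Let $Z\subset\mathbb E$ be a compact analytic set consisting of proper subspaces. Then only $o(d_i)$ points $c\in C_i$ admit a pair $(\varphi_i(c),Y)\in Z$ such that $\ell_i$ lies in $Y$ near $c$.*

The proof replaces the curves with a limit current on $\mathbb E$. We then enlarge the subspaces carrying this current, without decreasing the count, until they become the whole space.

**Lemma 3.3.** *Let $\bar M$ be adapted, and let $W\to\bar M$ be a morphism from a smooth projective variety. A section of $\mathbb E$ over a dense Zariski open subset of $W$ extends to $W$. Consequently, a sheet of finite degree over an open part of a subvariety has compact analytic closure.*

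*Proof.* Let $w\in W$ have image $z$. Near $w$, the subspace is invariant under the $\tau_j$ for the components containing the image of $W$. It is also invariant under the loop in a generic disk centered at $w$. So it is invariant under a product with all $a_j>0$, hence under $T_z$. For the consequence, apply this to a smooth compactification of the sheet. ∎

### 3.2. Models and currents

Discard the components of $\mathbb E$ whose subspaces are contained in proper subspaces with finite orbit. By minimality they contribute nothing. The only compact component left is $Y=K^r$.

Choose a countable algebraically closed subfield of $\mathbb C$ over which $\bar M$, $L$, the components of $D$, and the projections of the components of $Z$ are defined. In this section, all varieties, divisors, and ideals, other than the curves $C_i$, are taken over this field. There are thus countably many of them.

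A *model* is a smooth projective variety $X$ with a birational morphism to $\bar M$. Put $\mathbb E_X=X\times_{\bar M}\mathbb E$ and $\hat{\mathbb E}=\varprojlim\mathbb E_X$.

Embed $R$ in the ring of integers $O$ of a nonarchimedean local field $\hat K$ with uniformizer $\varpi$ (see [2] for characteristic zero). Let $X_q$ be the normalization of $X$ in the finite covering of $M$ whose fiber is the set of direct summands of $(O/\varpi^q)^r$; in particular, $X_0=X$. Reduction defines local biholomorphisms $\pi_q\colon\mathbb E_X\to X_q$, which are injective on any given compact set for large $q$. Every projective birational modification of $X_q$ is dominated by $X'_q$ for some model $X'$.

A *special divisor* is an effective $\mathbb Q$-divisor on some $\mathbb E_X$ whose support is compact and misses the component $Y=K^r$. A *tame divisor* is the sum of a special divisor and the pull-back of an effective $\mathbb Q$-Cartier divisor from some $X_q$. We identify a divisor with its pull-backs to higher models, and an ideal with the divisor it defines on a sufficiently high model. The minimum of several divisors corresponds to the sum of ideals. It is special if one of them is.

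For $e\in\hat{\mathbb E}$, write $E\le_eE'$ if $E'-E$ is effective near the image of $e$ on some model. This is a total preorder.

Let $\Theta_X=\lim d_i^{-1}[C_i]$. By genericity, this limit exists on each model. By a *current* we mean a family $P=(P_X)$ of closed positive currents of bidimension $(1,1)$ on the spaces $\mathbb E_X$, compatible under push-forward, such that the projection of $P_X$ to $X$ is at most $\Theta_X$. For a tame divisor $E$, put $P\cdot E=\int P\wedge\theta_E$. Here $\theta_E$ is the curvature of a metric that is the product of one pulled back from $X_q$ and one trivial outside a compact set.

We use the Skoda–El Mir theorem [17, Chapter III]: a closed positive current on the complement of an analytic set, with locally finite mass near that set, extends by zero to a closed current. It has the following consequences.

**(a)** Call a subset $\mathcal A\subset\hat{\mathbb E}$ *algebraic* if it belongs to the $\sigma$-algebra generated by the preimages of analytic subsets of the $\mathbb E_X$. Then the restriction $P|_{\mathcal A}$ is a current. Indeed, closedness holds on the generating algebra and passes to monotone limits.

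**(b)** The current $\pi_{q*}P$ is closed. Indeed, over each stratum of $(\bar M,D)$ it is locally a countable sum of closed currents. It has finite mass, being dominated by the normalized limit of the preimages of the $C_i$ in $X_q$. In particular, $P\cdot E$ does not depend on the metric.

**(c)** If $E$ is tame, $J\le E$ is special, and $J=_eE$ for all $e\in\mathcal A$, then $P|_{\mathcal A}\cdot J\le P|_{\mathcal A}\cdot E$. To see this, clear denominators and let $s$ be the section defining $E-J$, with curvature $\theta$. By (b), we may replace $\theta$ with
$$\theta+dd^c\log(|s|^2+\varepsilon)\ \ge\ \frac{\varepsilon}{|s|^2+\varepsilon}\,\theta .$$
The current $P|_{\mathcal A}$ has no mass on $\{s=0\}$, so the claim follows as $\varepsilon\to0$.

### 3.3. The limit current

For a special divisor $E$ with a metric trivial outside a compact set, put
$$\langle P,E\rangle=\int_{(z,Y)}P\wedge\sum_{Y'\supset Y}\theta_E(z,Y').$$
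The sum has a bounded number of nonzero terms. Let $\tilde C_i\subset C_i\times_{\bar M}\mathbb E$ be the open and closed set of pairs $(c,Y)$ such that $\ell_i$ lies in $Y$.

**Lemma 3.4.** *There is a current $P$ such that $\langle P,E\rangle=\lim(\tilde C_i\cdot E)/d_i\ge0$ for every special divisor $E$.*

*Proof.* Let $S\subset X$ be the preimage of a stratum, and work over a small polydisk centered on this stratum. All points of $\mathbb E_X$ over $S$ then belong to countably many sections $Y_1,Y_2,\dots$.

Each finite collection of conditions "$\ell_i$ lies in $Y_j$" or "$\ell_i$ does not lie in $Y_j$" selects an open and closed part of $C_i$ over the polydisk. Take its normalized limit current and restrict it to $S$. This defines a measure, with values in closed positive currents, on the compact space of subsets of $\{Y_j\}$.

By minimality and the properties of lying in a subspace, this measure is carried by nonempty families closed under enlargement and intersection. Such a family is determined by its least element $Y$. Let $P_X$ on the sheet $Y$ be the corresponding atom. Then the sum of the atoms with $Y\subset Y'$ is the restriction to $S$ of $\lim d_i^{-1}[\tilde C_i]$ on the sheet $Y'$.

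Extend by zero and sum over the strata. The formula follows from the Poincaré–Lelong equation. ∎

### 3.4. Special divisors of small degree

**Lemma 3.5.** *For each special divisor $E$ and each $\eta>0$, there is a special divisor $G\ge E$ such that $P\cdot G\le\eta$ for every current $P$.*

*Proof.* Let $\mathcal O_q$ be the direct image on $\bar M$ of the structure sheaf of $\bar M_q$. Kawamata–Viehweg vanishing on $\bar M_q$ shows that $\mathcal O_q\otimes\omega_{\bar M}(D)\otimes L^j$ has no higher cohomology for $j>0$. By Castelnuovo–Mumford regularity, there is a power $A$ of $L$ such that all the sheaves $\mathcal O_q\otimes A$ are globally generated.

Fix an integer $k$, and choose a compact subscheme $Z'\subset\mathbb E$, supported on the image of $E$, whose ideal is at least $kE$. For large $q$ it embeds in $\bar M_q$. Put $H_q=H^0(\bar M_q;A)$. Let $H'_q\subset H_q$ consist of the sections vanishing on $Z'$, and let $B_q$ be its base scheme.

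The spaces $H_q/H_q'$ increase inside the finite dimensional space $H^0(Z';A)$, so they stabilize. They generate the direct images on $\bar M$ of $\mathcal O_{B_q}\otimes A$. Hence the natural maps between these direct images are eventually onto. By the Noetherian property, they are eventually isomorphisms. Thus $B_{q+1}\to B_q$ is an isomorphism for large $q$. Regard $B=\varprojlim B_q$ and $\mathbb E$ as subsets of $\varprojlim\bar M_q$.

A section of $\mathbb E$ over a polydisk maps onto a connected component of the preimage of the polydisk in each $\bar M_q$. It follows that $B\cap\mathbb E$ is open in $B$. If an irreducible component of $B$ meets $\mathbb E$, its generic part is a finite sheet of $\mathbb E$, by path lifting. By Lemma 3.3, the whole component lies in $\mathbb E$. Therefore the union $B'$ of the connected components of $B$ meeting $Z'$ is a compact analytic subset of $\mathbb E$.

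Fix a large $q$. The base ideal near $B'$, extended by the unit ideal elsewhere, is a special divisor $G'\ge kE$. Put $\psi=\log\sum|s_j|^2$ for a basis $\{s_j\}$ of $H_q'$. Let $\chi$ be a regularized maximum of $\psi$ and a very negative constant. The function equal to $\psi-\chi$ near $B'$ and to zero elsewhere defines a metric on $G'$, whose curvature is at most $\theta_A+dd^c\chi$. By (b), $P\cdot G'\le\Theta\cdot A$. Take $G=G'/k$ with $k$ large. ∎

### 3.5. The subvariety attached to a point

Call a divisor, an ideal, or a germ of either *small* at $e\in\hat{\mathbb E}$ if it is $\le_e$ some special divisor, and *large* otherwise. The zero ideal is large. A sum of large ideals is large, and a product is large exactly when some factor is.

Hence the largest large ideal on $X_q$ defines an irreducible subvariety $W_q(e)$, passing through the image of $e$. The same definition applies to modifications of $X_q$, and the subvarieties so obtained map onto one another. The sets $\{e:W_q(e)=W\}$ are algebraic.

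**Lemma 3.6.** *Assume that $P\cdot J\ge0$ for all special divisors $J$. Let $\mathcal A=\{e:W_q(e)=W\}$, and let $I$ be a tame divisor that is small on $\mathcal A$. Then $P|_{\mathcal A}\cdot I\ge0$.*

*Proof.* We may restrict to the component of $X_q$ containing $W$. The complement of $\mathcal A$ consists of the set $\mathcal A_1$, where the ideal $I_W$ is small, and the set $\mathcal A_2$, where $W_q(e)\subsetneq W$. Fix $\eta>0$. Below, "on most of" means outside a set of measure at most $\eta$ for $|P\wedge\theta_I|$.

Make the following choices, in this order.

1. Let $\Psi$ be the ideal of a finite union of proper subvarieties of $W$ that is large on most of $\mathcal A_2$. It is small on $\mathcal A$.
2. Let $\varepsilon\in(0,1)$ be a rational number such that $\varepsilon\int|P\wedge\theta_\Psi|$ and $\varepsilon\int|P\wedge\theta_{I_W}|$ are at most $\eta$.
3. Let $G_1$ be a special divisor with $I_W\le_eG_1$ on most of $\mathcal A_1$.
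4. Let $G_2$ be a special divisor with $I+\varepsilon\Psi+G_1\le_eG_2$ on most of $\mathcal A$.

These exist because there are countably many subvarieties and special divisors. By Lemma 3.5, we may assume that $G_1$ and $G_2$ have degree at most $\eta$ on every current. Put
$$E_1=I+\varepsilon\Psi+G_1,\qquad E_2=\varepsilon I_W,\qquad E_3=G_2,\qquad J=\min(E_1,E_2,E_3).$$
(If $W$ is the whole component, omit $E_2$ and $G_1$.) The divisor $J$ is special.

The minimum is attained by $E_1$ on most of $\mathcal A$, by $E_2$ or $E_3$ on most of $\mathcal A_1$, and by $E_3$ on most of $\mathcal A_2$. So there is an algebraic partition $\mathcal C_1\cup\mathcal C_2\cup\mathcal C_3$, with $J=_eE_a$ on $\mathcal C_a$, such that $\mathcal C_1$ differs from $\mathcal A$ by measure at most $3\eta$. By (c),
$$0\le P\cdot J\le\sum_aP|_{\mathcal C_a}\cdot E_a\le P|_{\mathcal A}\cdot I+7\eta.$$
Let $\eta\to0$. ∎

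### 3.6. Enlarging the subspaces

Let $e$ have image $(z,Y)\in\mathbb E_X$, with $Y\ne K^r$. By embedded resolution, we may choose $X$ so that $W=W_0(e)$ is smooth. Let $Y^+(e)$ be the least subspace $Y'\supset Y$ such that $(z,Y')$ lies in a compact component of $\mathbb E_X|_W$. By Lemma 3.3, it is the least one with finite orbit under the monodromy along the generic part of $W$.

This definition does not depend on $X$. Indeed, a proper subspace $Y'$ lies in such a component if and only if some special divisor has a germ at $(z,Y')$ that is large at $e$. In one direction, take the ideal of the component. Conversely, the image in $\mathbb E_X$ of such a divisor must contain the germ of $W$, since otherwise the ideal of a proper subvariety of $W$ would be large. So this compact set contains the whole component.

One has $Y^+\ne Y$. For $W\ne X$, equality would make $I_W$ small at $e$. For $W=X$, one has $Y^+=K^r$.

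**Proposition 3.7.** *Let $P$ be a current carried by subspaces of dimension $s<r$, with $P\cdot J\ge0$ for all special divisors $J$. Then there is a current $P^+$, with the same projection to each model and carried by subspaces of dimension greater than $s$, such that $\langle P^+,E\rangle\ge\langle P,E\rangle$ for all special divisors $E$.*

*Proof.* Let $P^+$ be the push-forward of $P$ under $Y\mapsto Y^+(e)$. For fixed $W$, this map is a covering of its image over each stratum. So $P^+$ is closed, by (a) and the argument of (b).

Fix $E$ and a model $X$ on which it is defined. We treat each of the countably many values $W$ of $W_0(e)$ separately, and may assume that $W$ is smooth. The sequence $W_q=W_q(e)$ is determined by a connected component of $\mathbb E_X|_W$, so it too takes countably many values. Fix one, and put $\mathcal A_q=\{e:W_q(e)=W_q\}$ and $\mathcal A=\bigcap\mathcal A_q$. It suffices to prove that
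$$\int_{\mathcal A}P\wedge\sum_{Y'\supset Y,\ Y'\not\supset Y^+}\theta_E(z,Y')\le0.\tag{3.1}$$

Let $\mathcal G\subset PGL_r(O)$ be the closure of the monodromy along the generic part of $W$. If $W$ lies over $D$, we use nearby loops in $M$ and include the local group $T_z$. Let $\mathbf G^\circ$ be the identity component of the Zariski closure of $\mathcal G$. The generic fibers of $W_q\to W$ are the reductions of one compact orbit $\mathfrak O=\mathcal GY_0$ in the Grassmannian over $\hat K$. On this orbit, $Y^+=\operatorname{span}(\mathbf G^\circ Y)$ is locally constant.

For each $Y'$, the closed set
$$\mathfrak O(Y')=\{Y\in\mathfrak O:\ Y\subset Y',\ Y^+\not\subset Y'\}$$
has Haar measure zero. Indeed, its preimage in each coset of $\mathbf G^\circ$ lies in a proper Zariski closed subset, and such subsets meet $\mathcal G$ in null sets. Otherwise, take an irreducible one of positive measure and least dimension. Its distinct $\mathcal G$-translates overlap in null sets, so they are finite in number. It is then $\mathbf G^\circ$-invariant, which is absurd.

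Define a $\mathbb Q$-Cartier divisor $E_q$ on the normalization of $W_q$ as follows. Its germ at a point $w$ over $z$ is the sum of the pull-backs of the germs of $E$ at $(z,Y')$, taken over those $Y'$ for which the generic points near $w$ are reductions of elements of $\mathfrak O(Y')$. This condition is locally constant. None of these germs contains $W$, for then $Y'$ would have finite orbit and $\mathfrak O(Y')$ would be empty. The corresponding sum $\theta_q$ of the forms $\theta_E(z,Y')$ is a curvature form of $E_q$.

Let $\omega$ be a Kähler form representing an ample class $H$ on $X$. The forms $\theta_q$ are bounded by a fixed multiple of $\omega$. Over each generic point of $W$, they vanish on a proportion of the sheets tending to $1$.

Demailly's Morse inequality [8] states that a Hermitian line bundle on a compact $m$-fold is big if the integral of the $m$-th power of its curvature, over the set where there is at most one negative eigenvalue, is positive. Apply it to $\varepsilon\omega-\theta_q$ on a resolution of $W_q$, with $\varepsilon>0$ rational. By dominated convergence, the integral divided by $\deg(W_q/W)$ tends to $\int_W(\varepsilon\omega)^m>0$. Thus, for large $q$, a multiple of $\varepsilon H-E_q$ is represented by an effective Cartier divisor.

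Blow up $X_q$, away from the generic point of $W_q$, so that the strict transform $W'$ dominates the normalization. Let $I$ be the ideal, in the ambient variety, of the pull-back of this effective divisor to $W'$. It is small on $\mathcal A_q$. On the blow-up of $I$, the current $P|_{\mathcal A_q}$ is carried by the strict transform of $W'$. Hence Lemma 3.6 gives
$$\int_{\mathcal A_q}P\wedge\theta_q\le\varepsilon\int_{\mathcal A_q}P\wedge\omega.$$
The sets $\mathcal A_q$ decrease to $\mathcal A$. Since $\mathfrak O(Y')$ is closed, $\theta_q$ converges on $\mathcal A$ to the sum in (3.1). Let $q\to\infty$ and then $\varepsilon\to0$. ∎

### 3.7. Proof of Theorem 3.2

Start with the current of Lemma 3.4. Suppose that $P$ satisfies $\langle P,E\rangle\ge0$ for all special $E$ and is carried by subspaces of dimension at least $s<r$. Let $P_s$ be its part in dimension $s$. For a special divisor $J$ supported in dimension $s$, one has $P_s\cdot J=\langle P,J\rangle\ge0$. By Proposition 3.7, we can replace $P_s$ with $P_s^+$ without decreasing any of the numbers $\langle P,E\rangle$.

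After at most $r-1$ steps, the current is carried by $Y=K^r$ and all these numbers vanish. Hence they vanished for the original current. Take for $E$ the ideal of $Z$. ∎

## 4. Coverings of tori

In this section, we show that units with few zeros and poles on curves of small genus force a fibration by tori.

**Proposition 4.1.** *Let $M$ be a variety whose function field is finite over $\mathbb C(u_1,\dots,u_k)$. Let $C_i$ be a generic sequence of curves, and put $d_i=\max_j\deg(u_j|_{C_i})>0$. Assume that the genus of $C_i$ and the number of distinct zeros and poles of the $u_j$ on $C_i$ are $o(d_i)$.*

*Let $F_0$ be the field generated over $\mathbb C$ by the monomials in the $u_j$ of degree $o(d_i)$, and let $z_1,\dots,z_e$, $e\ge1$, be a basis of the group of all monomials modulo these. Then the $z_j$ are algebraically independent over $F_0$, and the extension $\mathbb C(M)/F_0(z)$ is unramified over the torus $\operatorname{Spec}F_0[z^{\pm1}]$.*

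*Proof.* Embed $\mathbb C(M)$ in the ultraproduct $\mathcal K$ of the fields $\mathbb C(C_i)$. The elements of degree $o(d_i)$ form a subfield $\mathbb F$, algebraically closed in $\mathcal K$. We say that inequalities between orders at the points of $C_i$ hold *up to a small error* if the total amount by which they fail is $o(d_i)$.

The form $d\log z_1$ has $o(d_i)$ zeros and poles. Let $\partial$ be the dual derivation. Then $\partial\mathbb F\subset\mathbb F$ and $\partial z_j/z_j\in\mathbb F$. Moreover, $\operatorname{ord}\partial a\ge\operatorname{ord}a-1$ up to a small error.

The monomials $z^\mu$ are linearly independent over $\mathbb F$. Indeed, differentiating a shortest relation $1+\sum a_\mu z^\mu=0$ shows that each of its terms is constant, which contradicts the choice of $z$.

Let $G\in\mathbb F[z^{\pm1}]$ have $s$ terms. Their Wronskian is nonzero, so each term is an $\mathbb F$-linear combination of $G,\partial G,\dots,\partial^{s-1}G$. Therefore, up to a small error,
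$$\operatorname{ord}G\le\min_\mu\operatorname{ord}z^\mu+s-1,\tag{4.1}$$
where the minimum is over the terms of $G$. It also follows that an irreducible $G$ is prime to $\partial G$, for otherwise $\partial G\in\mathbb FG$.

Next, coprime polynomials $G,G'$ have $o(d_i)$ distinct common zeros on $C_i$. For $e=1$ this is clear. For $e\ge2$, the space of polynomials of degree at most $m$ has dimension of order $m^e$, while its image modulo the ideal $\mathfrak a=(G,G')$ has dimension $O(m^{e-2})$. The condition $\partial^jH\in\mathfrak a$ is $\mathbb F$-linear once the preceding ones hold. So some $H\ne0$ of degree at most $m$ satisfies it for all $j<cm^2$, with $c>0$ independent of $m$. This function has degree $O(md_i)$ and vanishes to order at least $cm^2$ at all but $o(d_i)$ of the common zeros. Let $m\to\infty$.

Now suppose that the compositum $\mathbb F\cdot\mathbb C(M)$ is ramified over the torus, with branch divisor $G=0$. By Kawamata [13, Theorems 26 and 27], a normal finite covering of a torus that is not étale has positive logarithmic Kodaira dimension. Hence the compositum contains an element $a\notin\mathbb F$ such that $a\,(d\log z_1\wedge\dots\wedge d\log z_e)^{\otimes m}$ is a logarithmic pluricanonical form for some $m$. Over the torus, $a$ has poles only along ramified divisors. It has none along divisors lying over toric boundary divisors.

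For large $l$, the element $aG^l$ is therefore integral over $\mathbb F[z^{\pm1}]$. The Newton polytope of the $j$-th coefficient of its characteristic polynomial lies in $jl$ times that of $G$. By (4.1), the orders of the poles of $a$ on $C_i$ are bounded, up to a small error. All but $o(d_i)$ of these poles are zeros of $G$.

Let $G_0$ be an irreducible factor of $G$. Choose an element $b$ of order $1$ along the ramified prime divisors over $G_0$ and of order $0$ along the unramified ones. For large $l$, the elements $b$, $G_0/b^2$, and $ab^l$ are integral over $\mathbb F[z^{\pm1},1/G']$ for some $G'$ prime to $G_0$. At all but $o(d_i)$ zeros of $G_0$, these three functions are regular and $\partial G_0\ne0$. At such a point $G_0$ has a simple zero, so $b\ne0$ and $a$ is regular.

Thus $a$ has degree $o(d_i)$, contradicting $a\notin\mathbb F$. So the compositum is unramified, and this descends from $\mathbb F$ to $F_0$. ∎

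## 5. Proof of the principal results

We combine the preceding sections to pass from invariant lines over finite fields to an invariant line for transcendental $t$.

### 5.1. Rational curves with invariant lines

Let $V$ be a Burau system on $M$. Let $B_i\to M$ be a generic sequence of morphisms, possibly constant, from Zariski open subsets of $\mathbb P^1$. Let $\ell_i$ be flat lines in the reductions $V_i$ over $B_i$. After choosing paths to a base point, we obtain a line $\ell=(\ell_i)\subset V\otimes\Omega$.

**Theorem 5.1.** *There is a connected algebraic subgroup $\mathbf L\subset GL(V\otimes\bar K)$ such that:*

1. *for almost all $i$, it contains a finite index subgroup of the monodromy group of $B_i$;*
2. *its unipotent elements fix $\ell$ pointwise.*

*Consequently, for almost all $i$, the system $V\otimes\bar K$ has a flat line over a finite covering of $B_i$.*

*Proof.* For the consequence, note that the common fixed space of the unipotent elements is nonzero. The group $\mathbf L$ acts on it through a torus, so it has an eigenline.

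Let $\Gamma$ be the projective monodromy group. We construct $\mathbf L$ by induction on the dimension of the Zariski closure of $\Gamma$.

*Step 1: minimality.* Let $V'$ be the least $\bar K$-subspace with finite orbit that contains $\ell$. For almost all $i$, the monodromy of $B_i$ preserves $V'$. Otherwise $\ell$ would lie in another translate as well, and hence in the intersection. So the curves lift to the finite unramified covering of $M$ on which $V'$ is defined. A group $\mathbf L$ for $V'$ gives one for $V$: take the identity component of its preimage in the stabilizer of $V'$. Thus we may assume that the sequence $\ell_i$ is minimal.

*Step 2: a quotient of $M$.* Let $M_1$ be a model of the algebraic closure in $\mathbb C(M)$ of the field generated by the symmetric functions of $\mathcal U$. After shrinking, $M\to M_1$ is a topological fibration with connected fibers. By Lemma 2.4(2), the monodromy of a fiber is a finite normal subgroup $\Gamma_0\subset\Gamma$.

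If almost all $B_i$ lie in fibers, take for $\mathbf L$ the group of scalars. Otherwise, let $d_i>0$ be the degree of $B_i$ in a projective completion of $M_1$. Let $S_i\subset\mathbb P^1$ be the set of punctures with nonscalar monodromy.

*Step 3: $|S_i|=o(d_i)$.* Choose a normal subgroup $\Gamma'\subset\Gamma$ of finite index meeting $\Gamma_0$ trivially. It defines a Galois covering $M'\to M_1$ carrying $V$ as a projective local system. The group $\Gamma/\Gamma'$ acts on $M'$ and on this system.

We may assume that $M'$ has an adapted compactification. Indeed, on a given compactification there are finitely many groups $T_z$ up to conjugation. By Lemma 2.3, their eigenvalues on $\operatorname{End}V$ generate a group of rank at most one, and their unipotent parts form finite groups. Enlarge $R$, and intersect $\Gamma'$ with the kernel of reduction modulo a maximal ideal, chosen so that reduction is injective on these finite groups and on the torsion of the eigenvalue group. The groups $T_z$ become diagonalizable, with eigenvalue ratios in an infinite cyclic group. These ratios are integral linear forms in the exponents $a_j$. After a toroidal modification, each form is nonnegative or nonpositive on each cone, so the compactification is adapted. This sign condition persists on higher models, so we may also take $\bar M'$ equivariant.

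Let $C_i\to\mathbb P^1$ be the covering defined by $\Gamma'$. It has bounded degree and maps to $\bar M'$ with degree $O(d_i)$. Let $c\in C_i$ lie over a point of $S_i$ with monodromy $\tau$, and let $z\in\bar M'$ be its image.

Suppose that $T_z\ne1$. The monodromy about $c$ is $\prod\tau_j^{a_j}$, where the $a_j$ are the orders of contact with the boundary. For any constant $A$, only $O(d_i/A)$ points have $\sum a_j>A$. The other points give finitely many operators up to conjugation. So at these points, for almost all $i$, the invariant line $\ell_i$ lies in an eigenspace of $T_z$. It therefore lies in an eigenspace of some $\tau_j\ne1$.

Suppose that $T_z=1$. The class $\sigma\in\Gamma/\Gamma'$ of $\tau$ fixes $z$ and acts on the fiber at $z$ by $\tau\ne1$. So $\ell_i$ lies in a proper eigenspace of $\sigma$.

The eigenspaces of the $\tau_j$ along the boundary components, and those of the elements $\sigma$ along their fixed loci, form finitely many finite sheets of $\mathbb E$. By Lemma 3.3, their closures are compact. Theorem 3.2 gives $|S_i|\le O(d_i/A)+o(d_i)$. Let $A\to\infty$.

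*Step 4: the genus.* Adjoin to $\mathbb C(B_i)$ all the functions $u\in\mathcal U$. Consider the product of all nonzero forms $d\log(u/u')$ with $u,u'\in\mathcal U$. It is a symmetric differential of bounded degree on $\mathbb P^1$. By Lemma 2.4(3), it is regular outside $S_i$, and its poles have bounded order. So it has $O(|S_i|)$ zeros.

At a branch point outside $S_i$, some $u$ is continued to $u'\ne u$. These two functions have the same finite nonzero limit, so $u/u'$ is not constant. The bounded conjugate Puiseux series $d\log u/dx$ and $d\log u'/dx$ have the same constant term, so the product vanishes at this point. Thus the resulting covering has genus $O(|S_i|)=o(d_i)$. The zeros and poles of the functions $u$ lie over $S_i$.

Both statements remain true if we also adjoin the covering defined by a fixed finite quotient of $\Gamma/\Gamma_0$, since it is unramified outside $S_i$.

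*Step 5: a central torus.* Apply Proposition 4.1 to the field $\mathbb C(M_1)(\mathcal U)$ and to each of these finite extensions. The field $F_0$ and the monomials $z_j$ are the same in all cases. We obtain a fibration of a finite covering of $M_1$ whose general fiber is open in a torus. Every finite quotient of $\Gamma/\Gamma_0$ induces an unramified, hence abelian, covering of this torus.

The group $\Gamma/\Gamma_0$ is finitely generated and linear, hence residually finite. So the monodromy of the fiber in it is an abelian group, normalized by a finite index subgroup. An arc in the fiber on which $z_1\to0$ lifts to $M$ after a base change. By Lemma 2.3, it gives a semisimple element of infinite order.

Take the preimage of this abelian group in $GL(V)$, and then the identity component of its Zariski closure. This group is commutative modulo scalars, hence nilpotent. Its unique maximal torus is nonscalar. It is normal, and therefore central, in the identity component $\mathbf G^\circ$ of the Zariski closure of the preimage of $\Gamma$.

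*Step 6: the induction.* Let $V=\bigoplus V_\chi$ be the weight decomposition under the maximal central torus of $\mathbf G^\circ$. The monodromy permutes the summands. By minimality, all projections $\ell_\chi$ of $\ell$ are nonzero.

The product $\bigotimes V_\chi$ embeds in a tensor power of $V$ by summing over the orderings of the factors, so it is a Burau system. It carries the flat lines $\bigotimes\ell_{i,\chi}$. The central torus acts on it by scalars, so the dimension of the projective monodromy has dropped.

Let $\mathbf L'$ be the group given by induction, and let $\mathbf L$ be the identity component of its preimage in $\prod GL(V_\chi)$. Property (1) is clear. A unipotent element of $\mathbf L$ fixes $\bigotimes\ell_\chi$, so it preserves each $\ell_\chi$. Being unipotent, it fixes them pointwise, and so it fixes $\ell$. ∎

### 5.2. Proof of Theorem 1.2 and Corollary 1.4

We prove a slightly stronger statement:

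$(*)$ *If $f$ is nondegenerate and $\mathcal B_\xi$ has a nonzero flat section over a Zariski open subset of $\mathbb P^1$, then the order of $\xi\in\bar{\mathbb F}_p^*$ is at most $b(n)$.*

A root $\xi\ne1$ gives a nonzero class in $H^1(U;\mathcal L_\xi)$. The class remains nonzero when the singular fibers are removed. By (2.1), it gives such a section, so $(*)$ implies the theorem.

Suppose that triples $(f_i,p_i,\xi_i)$, with orders $N_i\to\infty$, contradict $(*)$. We may assume that $p_i$ is constant or tends to infinity. Let $\Bbbk$ be $\mathbb F_p$ or $\mathbb Q$, respectively.

The group $H^1(\mathcal X;\mathcal L_{\xi_i})$ is an eigenspace of $\mu_{N_i}$ in the étale cohomology of the covering $w^{N_i}=f_i$. Applying an automorphism of $\mathbb C$ to $f_i$ preserves nondegeneracy and twists this action by the cyclotomic character. We may therefore replace $\xi_i$ with any primitive $N_i$-th root of unity. The number of such roots tends to infinity. So we can choose them in such a way that each nonzero polynomial over $\Bbbk$ vanishes at $\xi_i$ for only finitely many $i$.

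Then $t\mapsto(\xi_i)$ embeds $\Bbbk(t)$ in the ultraproduct of the fields $\bar{\mathbb F}_{p_i}$, and the embedding extends to the algebraic closure. The least closed subvariety of $\mathcal P$ containing almost all of the curves $x\mapsto f_i(x,\cdot)$ is irreducible, and the sequence is generic in it. Apply Theorem 5.1 to $\mathcal B$ on a suitable open part of this subvariety. By Lemma 2.5, almost all $f_i$ are degenerate, a contradiction.

In Corollary 1.4, the group $\pi_1(\mathbb P^2\smallsetminus D)$ is a quotient of $\pi_1(U)$ for the transform of $D$. The meridians are conjugate, so they project to a single generator of $\mathbb Z_N$. For $N>1$, this generator is a root. ∎

### 5.3. Proof of Theorem 1.3 and Corollary 1.5

Let $\xi\in\bar{\mathbb F}_p$ have order $N\nmid n$. The system $\mathcal L_\xi$ has nontrivial monodromy about each root of $f$ and about $y=\infty$. Hence $\mathcal B_\xi$ is an eigenspace in the first cohomology of the *complete* curve $w^N=f$. Since $p\nmid N$, the sum of these eigenspaces over all $\xi$ of order $N$ is $P_N[p]\otimes\bar{\mathbb F}_p$. Thus $P_N$ has a rational point of order $p$ if and only if some such $\mathcal B_\xi$ has a nonzero flat section. Taking $b(n)\ge n$, we obtain Corollary 1.5 from $(*)$.

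Now let $\xi$ be a root as in Theorem 1.3. By Theorem 1.2, both $N$ and $\dim P_N$ are bounded in terms of $n$. According to [15, Theorem 1.1], the orders of rational torsion points on an abelian variety over $\mathbb C(x)$ with zero $\mathbb C$-trace are bounded in terms of its dimension. So, if $P_N$ has zero trace, then $p$ is bounded, and $(p,\xi)$ belongs to a finite set depending only on $n$.

Otherwise, $P_N$ has a constant isogeny factor. Then $\Phi_N$ divides the characteristic polynomial of $t$ on the first rational cohomology of a smooth projective model of the surface $w^N=f$. This cohomology injects into that of the $N$-fold cyclic covering of $U$. Hence $\Phi_N$ divides $\Delta_C$. ∎
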